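\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bbk}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
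\newcommand{\TT}{\mathbf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\qe}{\mathbf e}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfm}{\mathsf m}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Tensor products and quantum Grothendieck rings]{Canonical Bases of Tensor Products and Quantum Grothendieck Rings in All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li proved that, in type $A$, the quantum Grothendieck ring of the
Hernandez--Leclerc category $\cC_\ell$ is a central quotient of a cocycle
twist of a quantum Grassmannian, and that the dual canonical basis maps to
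the $(q,t)$-characters of simple modules.
We extend this theorem to every symmetrizable Kac--Moody algebra and every
positive braid.
We construct a homomorphism from a cocycle twist of a braided tensor product
of quantum flag algebras to the bosonic extension. It sends each element of
Lusztig's dual canonical basis to an explicit global basis element or to zero.
It follows that, for every untwisted quantum affine algebra, the quantum
Grothendieck ring of $\cC_\ell$ is a central quotient of a twisted quantum
Bott--Samelson coordinate ring, compatibly with the canonical bases.
We also determine the central quotient of the quantum configuration space of
$n$ decorated flags in every finite type.
In simply-laced types, this identifies the dual canonical basis of tensor
invariants, up to frozen factors, with $(q,t)$-characters of simple modules,
and shows that it contains the lifts of all quantum cluster monomials.
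\end{abstract}

\subjclass[2020]{Primary 17B37; Secondary 13F60, 14M15.}
\keywords{Dual canonical bases, tensor products, bosonic extensions,
quantum Grothendieck rings, $(q,t)$-characters, cocycle twists,
configuration spaces of decorated flags}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hernandez and Leclerc~\cite{HL10} discovered that the Grothendieck ring of
their category $\cC_\ell$ of $U_q(\widehat{\mathfrak{sl}}_m)$-modules is a
quotient of the coordinate ring of a Grassmannian.
Li~\cite{Li} recently quantized this result and matched the canonical bases
on its two sides.
The graded pieces of a Grassmannian coordinate ring are spaces of invariants
in tensor products, and Lusztig~\cite{Lus} constructed canonical bases of
tensor products in other Lie types as well.
In this paper, we show that the correspondence holds for all symmetrizable
Kac--Moody algebras, all tensor products of integrable highest weight modules,
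and all positive braids.

\subsection{The correspondence in type \texorpdfstring{$A$}{A}}

Let $m\geq2$, $\ell\geq0$ and $n=m+\ell+1$.
By~\cite[Section~13]{HL10}, setting the Pl\"ucker coordinates
$P_{[a,a+m-1]}$, $1\leq a\leq\ell+2$, equal to $1$ turns
$\mathbb C[\Gr(m,n)]$ into the complexified Grothendieck ring of $\cC_\ell$.
Chang, Duan, Fraser and Li~\cite{CDFL} used this to index the simple modules
by tableaux.
In the quantum Grassmannian $A_v$ these coordinates are not central.
Li~\cite[Theorem~A]{Li} found a cocycle twist $A_v^\Omega$ in which they
become central, and proved that
\begin{equation}\label{eq:Li}
 A_v^\Omega/\langle P_{[a,a+m-1]}-1\rangle\cong K_t(\cC_\ell),\qquad t=v,
\end{equation}
after extension of scalars. Under this isomorphism the dual canonical basis
elements become the $(q,t)$-characters of simple modules.
The proof compares two presentations, obtained from quantum minors and from
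segment modules. It applies to type $A$ and to the height function
$\xi_i=i-2$.

\subsection{Bosonic extensions and tensor products}

The presentations of Hernandez and Leclerc~\cite[Theorem~7.3]{HL15} and of
Fujita, Hernandez, Oh and Oya~\cite[Theorem~10.4]{FHOO} identify the quantum
Grothendieck ring of an untwisted quantum affine algebra with a bosonic
extension $\hA$ of simply-laced finite type.
Kashiwara, Kim, Oh and Park~\cite{KKOP1,KKOP2} defined $\hA$ for every
symmetrizable Cartan matrix, constructed its global basis, and attached to each
positive braid a subalgebra spanned by part of this basis; see also~\cite{OP}.
For quantum affine algebras, the normalized global basis consists of the
$(q,t)$-characters of simple modules~\cite[Theorem~8.4]{KKOP1}, and the
subalgebras include the rings $K_t(\cC_\ell)$~\cite{KKOP3}.
Quantum cluster structures on these subalgebras are due to
Qin~\cite[Theorem~1.6]{Qin} in finite type, to Kashiwara, Kim, Oh and
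Park~\cite[Theorem~9.7]{KKOP3} in type $ADE$, and to
Bi~\cite[Theorem~1.2]{Bi} in general.

On the other side, Lusztig's canonical bases of tensor products
\cite[Chapter~27]{Lus} were extended to Kac--Moody types in~\cite{BW}.
Lakshmibai, Littelmann and Magyar~\cite{LLM} described sections of line bundles
on Bott--Samelson varieties by generalized Demazure modules and crystals.
N.~Fujita~\cite{Fuj} studied their global bases and string parametrizations.
Tensor product bases and bosonic extensions have each been realized inside
quantum groups of larger rank; see~\cite{FL,FH} for the former and~\cite{Bi}
for the latter.
At the classical level, categorified tensor products and generalized Demazure
crystals occur in the representation theory of shifted
Yangians~\cite{KTWWY,Gib}, which is related to a bi-infinite Bott--Samelson
variety in~\cite{KLLPW}.
Fei and Liu~\cite{FeiLiu} study the relation between cluster monomials and the
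upper global basis of $\cO_q(G)$.
We know of no earlier homomorphism matching the dual canonical bases of
general tensor products with the global basis of $\hA$.

\subsection{The general correspondence}\label{subsec:intro-general}

Let $\g$ be a symmetrizable Kac--Moody algebra with index set $I$.
Our deformation parameter is $v$. It is identified with $t$, and the letter
$q$ is reserved for quantum affine algebras.
For dominant weights $\bla=(\lambda_1,\ldots,\lambda_n)$, put
\[
 V(\bla)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_n),\qquad
 B(\bla)=B(\lambda_1)\otimes\cdots\otimes B(\lambda_n).
\]
The restricted dual $V(\bla)^*$ has the dual canonical basis
$\{G^*(b):b\in B(\bla)\}$. The sum $\cR_n=\bigoplus_{\bla}V(\bla)^*$ is the
$n$th braided tensor power of the quantum flag algebra of $\g$
(Section~\ref{subsec:twist}).

Fix words $\bi_1,\ldots,\bi_n$ in $I$, which we call \emph{blocks}. They may
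be empty or non-reduced. Let $\bi$ be their concatenation, let $w_k$ be the
product of the simple reflections in $\bi_k$, and put
$w_{\leq k}=w_1\cdots w_k$.
If $f\in V(\bla)^*$ is supported on the weight $\gamma$, we call $f$
homogeneous of degree $(\bla,\gamma)$ and put $\nu_0(f)=-\gamma$ and
$\nu_k(f)=w_{\leq k}\lambda_k$ for $1\leq k\leq n$.
Let $\cR_n^\Omega$ be the space $\cR_n$ with the product
\begin{equation}\label{eq:Omega}
 f\star g=v^{\Omega(f,g)/2}fg,\qquad
 \Omega(f,g)=\sum_{0\leq k<l\leq n}
 \Bigl((\nu_l(f),\nu_k(g))-(\nu_k(f),\nu_l(g))\Bigr).
\end{equation}
The subalgebra $\hA(\bi)\subset\hA$ has a normalized global basis
$\sfG_{\bi}(\ba)$, indexed by sequences $\ba$ of nonnegative integers with one
entry for each letter of $\bi$.

The two index sets are related as follows. Start with $b\in B(\bla)$ and read
$\bi$ from left to right.
\begin{itemize}
\item At a letter $i$, record the value of $\varphi_i$ on the current element,
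and then apply $\tilde e_i^{\max}$ to it.
\item At the end of the $k$th block, check that the first tensor factor is the
highest weight element $b_{\lambda_k}$, and delete this factor.
\end{itemize}
We call $b$ \emph{admissible} if all $n$ checks succeed, and then write
$\ba(b)$ for the recorded sequence.
Recording $\varepsilon_i$ instead of $\varphi_i$ gives the generalized string
parametrization of~\cite[Definition~5.5]{Fuj}. For one reduced word, the passage
from string data to Lusztig data goes back to~\cite{MG}.

\begin{mainresult}[Theorem~\ref{thm:main}]\label{thm:A}
For every symmetrizable Kac--Moody algebra and all blocks
$\bi_1,\ldots,\bi_n$, there is an algebra homomorphism
$\Phi:\cR_n^\Omega\to\hA(\bi)$ such that
\[
 \Phi(G^*(b))=
 \begin{cases}
 \sfG_{\bi}(\ba(b)),&\text{if $b$ is admissible},\\
 0,&\text{otherwise}.
 \end{cases}
\]
Distinct admissible elements of $B(\bla)$ have distinct sequences $\ba(b)$.
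\end{mainresult}

Suppose next that every block is reduced. Choose subsets $I_k\subseteq I$ with
\begin{equation}\label{eq:compatible}
 w_k\alpha_j>0\qquad\text{for all }j\notin I_k .
\end{equation}
Any word can be cut up in this way, for instance into single letters $i_k$
with $I_k=\{i_k\}$.
Let $\cR\subseteq\cR_n$ be the sum of the $V(\bla)^*$ with
$\lambda_k\in\sum_{i\in I_k}\mathbb N\varpi_i$, and let $\cJ\subset\cR$ be the
span of the $G^*(b)$ with $b$ not admissible.
Then $\cJ$ is an ideal, and the components of $\cS=\cR/\cJ$ are dual to
generalized Demazure modules. Thus $\cS$ is a quantum homogeneous coordinate
ring of a generalized Bott--Samelson variety.
If $B(\bla)$ contains an admissible $b$ with $\ba(b)=0$, put $Z_{\bla}=G^*(b)$.

\begin{mainresult}[Theorem~\ref{thm:quotient} and Corollary~\ref{cor:HL}]\label{thm:B}
The elements $Z_{\bla}$ are central in $\cS^\Omega$, and $\Phi$ induces an
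isomorphism
\[
 \cS^\Omega/\langle Z_{\bla}-1\rangle\xrightarrow{\ \sim\ }\hA(\bi)
\]
which takes the image of the dual canonical basis onto the normalized global
basis. If $\g$ is of finite type and each $w_k$ is the longest element
satisfying~\eqref{eq:compatible}, then $\cS=\cR$.

In particular, for every untwisted quantum affine algebra and every
Hernandez--Leclerc category $\cC_\ell$, the ring $K_t(\cC_\ell)$ is such a
central quotient, and the $(q,t)$-characters of its simple modules are the
images of Lusztig's dual canonical basis.
\end{mainresult}

The proof uses no presentation of the quotient and no cluster mutation.
We let each letter $i$ act on tensors in $M\otimes\hA$, for $M$ an integrable
module, by an operator $\cT_i$. This operator quantizes the matrix
$x_i(z)\dot s_i$ that parametrizes Bott--Samelson cells (compare~\cite{SW}).
Along a reduced word, the exponential factors of the $\cT_i$ give the familiar
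factorization of the quasi-$R$-matrix.
We show that the $\cT_i$ respect products and bar involutions on the tensors
that we need. The bases are then matched by an elementary fact: the operator
$E_i^{(a)}T_i$ preserves every crystal lattice. For PBW bases of quantum
groups, the analogous lattice property is due to Lusztig~\cite{Lus} and
Saito~\cite{Sai}.

\subsection{Quantum configuration spaces}

Let $\g$ be of finite type. The invariants in $\cR_n$ form the quantum
configuration space $\cO_v(\Conf_n)$ of $n$ decorated flags, studied by Jordan,
Le, Schrader and Shapiro~\cite{JLSS} and by Ishibashi and Oya~\cite{IO}.
Take each block to be a reduced word of the longest element $w_0$.
For $2\leq k\leq n$ and $i\in I$, let $Z_{k,i}$ be the dual canonical invariant
pairing $V(-w_0\varpi_i)$ in position $k-1$ with $V(\varpi_i)$ in position $k$.
These elements replace the consecutive Pl\"ucker coordinates. A dual canonical
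basis element is called \emph{reduced} if it is not the $\star$-product of some
$Z_{k,i}$ with another basis element.

\begin{mainresult}[Theorem~\ref{thm:conf}]\label{thm:C}
Let $n\geq3$. The $Z_{k,i}$ generate a central polynomial subalgebra of
$\cO_v(\Conf_n)^\Omega$, over which the reduced dual canonical basis elements
form a free basis. There is an isomorphism
\[
 \cO_v(\Conf_n)^\Omega/\langle Z_{k,i}-1\rangle
 \xrightarrow{\ \sim\ }\hA[0,n-3]
\]
which maps the reduced elements bijectively to the normalized global basis.
If $\g$ is simply-laced with Coxeter number $h$, and $\ell+1=rh$, $n=2r+2$,
then the target is $K_t(\cC_\ell)$ for any height function.
\end{mainresult}

Ishibashi and Oya~\cite{IO} proved that the localization of $\cO_v(\Conf_4)$
at the frozen variables is a quantum cluster algebra, and obtained an inclusion
in a quantum cluster algebra for $n\geq5$.
Theorem~\ref{thm:C} gives a quantum cluster structure on
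$\cO_v(\Conf_n)[Z_{k,i}^{-1}]$ for every $n$. In simply-laced types it also
places the lifted cluster monomials in Lusztig's basis
(Corollary~\ref{cor:cluster}). We do not compare our seeds with those
of~\cite{IO}.

\subsection{Organization of the paper}
Section~\ref{sec:tensor} defines the twisted tensor product algebra, and
Section~\ref{sec:bosonic} collects the facts about $\hA$ that we use.
The operators $\cT_i$ are studied in Section~\ref{sec:operators}.
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in
Sections~\ref{sec:main}, \ref{sec:quotients} and~\ref{sec:conf}, respectively.
The last section ends by recovering~\eqref{eq:Li} as a special case.

\section{A cocycle twist of braided tensor products}\label{sec:tensor}

In this section, we fix our conventions for canonical bases and braid
operators, and we define the product of $\cR_n$.

\subsection{Canonical bases of tensor products}\label{subsec:canonical}

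Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$. Let $P$ be a weight
lattice with linearly independent simple roots $\alpha_i$, coroots $h_i$ and
fundamental weights $\varpi_i$, and put $P^+=\sum_i\mathbb N\varpi_i$, where
$\mathbb N=\mathbb Z_{\geq0}$.
Fix an invariant symmetric form on $P$ with
$(\alpha_i,\lambda)=d_i\langle h_i,\lambda\rangle$, $d_i\in\mathbb Z_{>0}$, and
values in $\frac1D\mathbb Z$. We work over $\bbk=\mathbb Q(v^{1/2D})$ and put
\[
 v_i=v^{d_i},\qquad \zeta_i=v_i^{-1}-v_i,\qquad
 [a]_i=\frac{v_i^a-v_i^{-a}}{v_i-v_i^{-1}},\qquad x^{(a)}=\frac{x^a}{[a]_i!}.
\]
The index $i$ in a divided power will be clear from the context.
The quantum group $U=U_v(\g)$ has Chevalley generators $E_i,F_i$, and $K_i$
acts on the weight $\mu$ by $v^{(\alpha_i,\mu)}$. The coproduct is
\[
 \Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad
 \Delta(F_i)=F_i\otimes1+K_i\otimes F_i.
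\]
Let $\eta_\lambda$ be the highest weight vector of the integrable simple module
$V(\lambda)$, $\lambda\in P^+$.

We use the following facts from \cite[Section~27.3]{Lus}, \cite{BW}
and~\cite{Kas91}. To compare with the first two references, invert $v$ and
reverse the tensor factors.
\begin{enumerate}
\item[(a)] $V(\bla)$ has a semilinear involution $\psi$ which preserves weights,
commutes with $E_i$ and $F_i$, and satisfies
$\psi(\eta_{\lambda_1}\otimes y)=\eta_{\lambda_1}\otimes\psi(y)$.
\item[(b)] The canonical basis $\{G(b):b\in B(\bla)\}$ is fixed by $\psi$.
Its $\mathbb Z[v]$-span $\mathcal L(\bla)$ is also spanned by the vectors
$G(b_1)\otimes\cdots\otimes G(b_n)$, and such a vector is congruent to
$G(b_1\otimes\cdots\otimes b_n)$ modulo $v\mathcal L(\bla)$.
\item[(c)] The $\mathbb Z[v^{\pm1}]$-span of this basis is stable under
$E_i^{(a)}$ and $F_i^{(a)}$. The basis spans a crystal lattice at $v=0$ with
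crystal $B(\bla)$, and
\begin{equation}\label{eq:tensor-rule}
 \varepsilon_i(b\otimes b')=
 \max\{\varepsilon_i(b),\ \varepsilon_i(b')-\langle h_i,\wt b\rangle\}.
\end{equation}
\end{enumerate}
The basis $\{G^*(b)\}$ of $V(\bla)^*$ is dual to $\{G(b)\}$.

\subsection{Braid operators}

Put $\qe_i(x)=\sum_{a\geq0}v_i^{\binom a2}x^{(a)}$. This series satisfies
\begin{gather}
 \qe_i(x)^{-1}=\sum_{a\geq0}(-1)^av_i^{-\binom a2}x^{(a)},\qquad
 \qe_i(x)=(1+v_i\zeta_ix)\,\qe_i(v_i^2x),\label{eq:exp1}\\
 \qe_i(x)\qe_i(y)=\qe_i(x+y)\qquad\text{if }xy=v_i^2yx.\label{eq:exp2}
\end{gather}
Let $T_i$ be Lusztig's operator $T'_{i,1}$ on an integrable module. If $E_ix=0$
and $\langle h_i,\wt x\rangle=k+h$ with $k,h\geq0$, then
\begin{equation}\label{eq:T-string}
 T_iF_i^{(k)}x=(-1)^kv_i^{k(h+1)}F_i^{(h)}x
\end{equation}
by~\cite[Proposition~5.2.2]{Lus}. The operator $T_i$ preserves the integral
form in~(c). For our coproduct, \cite[Proposition~5.3.4]{Lus} reads
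\begin{equation}\label{eq:T-tensor}
 T_i=\qe_i(-\zeta_iE_i\otimes F_i)\,(T_i\otimes T_i)
 \qquad\text{on }M\otimes M'.
\end{equation}

Fix $j\neq i$ and put $N=-c_{ij}$. For elements $A,B$ of an algebra, define
\[
 u_k(A,B)=\sum_{r+s=k}(-1)^rv_i^{r(N-k+1)}A^{(r)}BA^{(s)},
\]
and define $u'_k(A,B)$ by the same sum with $A^{(s)}BA^{(r)}$ in place of
$A^{(r)}BA^{(s)}$. By~\eqref{eq:exp1},
\begin{equation}\label{eq:U}
 \mathcal U(z;A,B):=\qe_i(v_i^NzA)^{-1}B\,\qe_i(zA)
 =\sum_{k\geq0}v_i^{\binom k2}z^ku_k(A,B).
\end{equation}
By \cite[Chapters~7 and~37]{Lus}, we have $u_k(E_i,E_j)=0$ for $k>N$, and
\begin{equation}\label{eq:T-conj}
 T_iE_i=-K_iF_iT_i,\qquad
 T_i\,u'_{N-k}(E_i,E_j)=u_k(E_i,E_j)\,T_i\quad(0\leq k\leq N).
\end{equation}

\subsection{The cocycle twist}\label{subsec:twist}

The universal $R$-matrix gives module isomorphisms
$c:V(\mu)\otimes V(\lambda)\to V(\lambda)\otimes V(\mu)$ with
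\begin{equation}\label{eq:braiding}
 c(\eta_\mu\otimes y)=v^{-(\mu,\wt y)}\,y\otimes\eta_\mu .
\end{equation}
Define $\iota:V(\bla+\bmu)\to V(\bla)\otimes V(\bmu)$ in two steps. First embed
each $V(\lambda_k+\mu_k)$ in $V(\lambda_k)\otimes V(\mu_k)$ by
$\eta_{\lambda_k+\mu_k}\mapsto\eta_{\lambda_k}\otimes\eta_{\mu_k}$. Then use
$c$ to move $V(\mu_k)$ past $V(\lambda_l)$ for all $k<l$.
For $f,g\in\cR_n$ of degrees $(\bla,\gamma)$ and $(\bmu,\delta)$, put
\begin{equation}\label{eq:product}
 fg=v^{\frac12(\gamma,\delta)-\frac12\sum_k(\lambda_k,\mu_k)}\,
 (f\otimes g)\circ\iota .
\end{equation}
Apart from the scalar, this is the usual braided tensor product multiplication.
The exponent is symmetric and bilinear in the degrees, and serves only as a
normalization. The form $\Omega$ in~\eqref{eq:Omega} is skew-symmetric and
bilinear in the degrees, so $\star$ is associative as well.
We use the superscript $\Omega$ also for twisted graded subalgebras and
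quotients of $\cR_n$.

\section{Standard and global bases of the bosonic extension}\label{sec:bosonic}

Here we recall the algebra $\hA$, its bases, and its relation with quantum
Grothendieck rings. The parameter $q$ of~\cite{KKOP1,KKOP2} is our $v$.

\subsection{The bosonic extension}

The $\bbk$-algebra $\hA$ has generators $f_{i,m}$, $i\in I$, $m\in\mathbb Z$,
of weight $(-1)^{m+1}\alpha_i$. For each $m$ the $f_{i,m}$ satisfy the quantum
Serre relations, and
\begin{equation}\label{eq:boson}
 f_{i,m}f_{j,p}=v^{-(\wt f_{i,m},\wt f_{j,p})}f_{j,p}f_{i,m}
 +\delta_{ij}\delta_{p,m+1}(1-v_i^2)\qquad(m<p).
\end{equation}
The subalgebras $\hA_{\geq0}$ and $\hA[a,b]$ are generated by the $f_{i,m}$
with $m\geq0$ and with $a\leq m\leq b$, respectively.
The bar involution is the semilinear anti-involution fixing all generators.
By~\cite[Theorem~3.1]{KKOP2}, the braid group acts on $\hA$ by automorphisms
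with $\TT_i(f_{i,m})=f_{i,m+1}$ and, for $j\neq i$,
\begin{equation}\label{eq:TT}
\begin{aligned}
 \TT_i(f_{j,m})&=(v_i^{1/2}\zeta_i)^{-N}u'_N(f_{i,m},f_{j,m}),\\
 \TT_i^{-1}(f_{j,m})&=(v_i^{1/2}\zeta_i)^{-N}u_N(f_{i,m},f_{j,m}).
\end{aligned}
\end{equation}
Thus $\TT_i$ acts on weights by $s_i$, commutes with the bar, and maps
$\hA_{\geq0}$ into itself.

\subsection{The two bases}

For a word $\bi=(i_1,\ldots,i_r)$, put $\TT_{\bi}=\TT_{i_1}\cdots\TT_{i_r}$ and
$p_k=\TT_{i_1}\cdots\TT_{i_{k-1}}(f_{i_k,0})$. The subalgebra $\hA(\bi)$
generated by the $p_k$ depends only on the positive braid of $\bi$. It has the
standard basis
\[
 \sfP_{\bi}(\ba)=v^{-\frac12\sum_{k<l}a_ka_l(\wt p_k,\wt p_l)}\,
 p_r^{a_r}\cdots p_1^{a_1},\qquad\ba\in\mathbb N^r .
\]
Let $\mathcal L_{\bi}$ be the $\mathbb Z[v]$-span of this basis. The elements of
the normalized global basis of $\hA$ that lie in $\hA(\bi)$ form a
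$\mathbb Z[v]$-basis $\{\sfG_{\bi}(\ba)\}$ of $\mathcal L_{\bi}$, with
\[
 \overline{\sfG_{\bi}(\ba)}=\sfG_{\bi}(\ba),\qquad
 \sfG_{\bi}(\ba)\equiv\sfP_{\bi}(\ba)\pmod{v\mathcal L_{\bi}}.
\]
See \cite[Section~4, especially Corollary~4.9 and Lemma~4.17]{KKOP2}. We have
rescaled both bases of that paper by $v^{-(\gamma,\gamma)/4}$ in weight
$\gamma$. A bar-invariant polynomial in $v$ is constant, and therefore
\begin{equation}\label{eq:unique}
 \text{a bar-invariant element of $\mathcal L_{\bi}$ is determined by its class
 modulo $v\mathcal L_{\bi}$.}
\end{equation}
For example, $\sfG_{\bi\bi'}(0,\ba')=\TT_{\bi}\sfG_{\bi'}(\ba')$.

\subsection{Quantum Grothendieck rings}\label{subsec:HL}

Consider an untwisted quantum affine algebra, and let $\g$ be the simply-laced
Lie algebra attached to it by unfolding. It has the same type in the $ADE$
case, and type $A_{2r-1}$, $D_{r+1}$, $E_6$, $D_4$ for $B_r$, $C_r$, $F_4$,
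$G_2$, respectively. Each $Q$-datum gives an isomorphism
$\bbk\otimes K_t(\cC_{\mathbb Z})\cong\hA$ with $t=v$. It takes the canonical
basis $\{\chi_{q,t}(L(M))\}$ of $(q,t)$-characters of simple modules to the
normalized global basis~\cite[Theorem~8.4]{KKOP1}.
For each word $\bi$, the subalgebra $\hA(\bi)$ corresponds to the quantum
Grothendieck ring of a monoidal subcategory $\cC(\bi)$, and the
Hernandez--Leclerc categories $\cC_\ell$ are of this form~\cite{KKOP3}.

In simply-laced type, let $\bc$ be a Coxeter word adapted to the height
function defining $\cC_\ell$. Then $\cC_\ell=\cC(\bi)$ for $\bi=\bc^{\ell+1}$.
The $p_k$ are the fundamental characters $\chi_{q,t}(L(Y_k))$ of this category,
and $\sfG_{\bi}(\ba)=\chi_{q,t}(L(\prod_kY_k^{a_k}))$.

\section{Braid operators on equivariant tensors}\label{sec:operators}

In this section, we introduce the operators $\cT_i$ and prove that they are
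compatible with equivariance, with the bar involutions, and with products.

\subsection{The operators}

For homogeneous $y,x\in\hA$, put
\[
 \sfl_y(x)=v^{(\wt y,\wt x)/2}\,yx,\qquad
 \sfr_y(x)=v^{-(\wt y,\wt x)/2}\,xy .
\]
With $e=(\wt y,\wt z)$, we have
\begin{equation}\label{eq:lr}
 \sfl_y\sfr_z=v^{e}\sfr_z\sfl_y,\qquad
 \sfl_y\sfl_z=v^{e/2}\sfl_{yz},\qquad
 \sfr_y\sfr_z=v^{-e/2}\sfr_{zy},\qquad
 \overline{\sfr_y(x)}=\sfl_{\overline y}(\overline x).
\end{equation}
Moreover, $\TT_i\sfl_y=\sfl_{\TT_iy}\TT_i$ and
$\TT_i\sfr_y=\sfr_{\TT_iy}\TT_i$. We abbreviate
\[
 \sfl_i=\sfl_{f_{i,-1}},\quad\sfr_i=\sfr_{f_{i,-1}},\quad
 \sfL_i=\sfl_{f_{i,0}},\quad\sfR_i=\sfr_{f_{i,0}},\quad
 \partial_i=\zeta_i^{-1}(\sfl_i-\sfr_i).
\]
Equations~\eqref{eq:boson} and~\eqref{eq:lr} give
\begin{equation}\label{eq:partial}
 \partial_j\sfR_i=v^{-(\alpha_i,\alpha_j)}\sfR_i\partial_j+\delta_{ij},\qquad
 \sfR_i\TT_i=\TT_i\sfr_i,\qquad
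 (\sfL_i-\sfR_i)\TT_i=\zeta_i\TT_i\partial_i .
\end{equation}
Since $\TT_i^{-1}f_{i,-1}=f_{i,-2}$, and since left and right multiplication by
$f_{i,-2}$ give the same normalized operator on $\hA_{\geq0}$, we also have
\begin{equation}\label{eq:partialT}
 \partial_i\TT_i(x)=0\qquad(x\in\hA_{\geq0}).
\end{equation}

Let $M$ be an integrable module. Operators on $M$ and on $\hA$ act on
$M\otimes\hA$ and commute with each other, so we omit tensor signs between them.
A tensor $X\in M\otimes\hA_{\geq0}$ is called \emph{equivariant} if
\[
 E_jX=\partial_jX\qquad\text{for all }j\in I .
\]
For example, $\eta_\lambda\otimes1$ is equivariant. Define operators on
$M\otimes\hA_{\geq0}$ by
\begin{equation}\label{eq:cT}
 \sfS_i=T_i\otimes\TT_i,\qquad \cT_i=\qe_i(E_i\sfR_i)\,\sfS_i .
\end{equation}
The series acts by a finite sum because $E_i$ is locally nilpotent.
The operator $\cT_i$ commutes with module homomorphisms and acts on total
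weights by $s_i$.
For $\bj=(j_1,\ldots,j_p)$, put $\cT_{\bj}=\cT_{j_1}\cdots\cT_{j_p}$ and
\[
 \tau_{\bj}^{\ba}=E_{j_1}^{(a_1)}T_{j_1}\cdots E_{j_p}^{(a_p)}T_{j_p}.
\]
By~\eqref{eq:lr}, $v_i^{\binom a2}\sfR_i^a=\sfr_{f_{i,0}^a}$. Induction on $p$
then gives
\begin{equation}\label{eq:cT-word}
 \cT_{\bj}(x\otimes y)=\sum_{\ba\in\mathbb N^p}
 \tau_{\bj}^{\ba}x\otimes\sfr_{\sfP_{\bj}(\ba)}\TT_{\bj}(y).
\end{equation}
In the three proofs below, $i$ is fixed, and we drop it from
$E_i$, $F_i$, $K_i$, $T_i$, $\TT_i$, $\sfS_i$, $\sfL_i$, $\sfR_i$, $\sfl_i$,
$\sfr_i$, $\zeta_i$ and $\qe_i$.

\subsection{Equivariance}

\begin{proposition}\label{prop:equivariant}
If $X$ is equivariant, then so is $\cT_iX$.
\end{proposition}

\begin{proof}
Put $Y=\sfS X$. By~\eqref{eq:partialT} we have $\partial_iY=0$, so
\eqref{eq:partial} gives
$\partial_i\sfR^aY=v_i^{1-a}[a]_i\sfR^{a-1}Y$. Hence
$\partial_i\cT_iX=E\cT_iX$.

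Now let $j\neq i$ and $N=-c_{ij}$. By~\eqref{eq:partial} and~\eqref{eq:U},
\[
 \partial_j\cT_iX=\qe(v_i^NE\sfR)\,\partial_jY,\qquad
 E_j\cT_iX=\qe(v_i^NE\sfR)\sum_{k=0}^Nv_i^{\binom k2}u_k(E,E_j)\sfR^kY .
\]
We cancel the exponential and apply $\sfS^{-1}$. By~\eqref{eq:T-conj}, we must
prove
\[
 \TT^{-1}\partial_j\TT\,X=\sum_{k=0}^Nv_i^{\binom k2}\sfr^k\,u'_{N-k}(E,E_j)X .
\]
Equivariance allows us to replace a product of $E$'s acting on $X$ by the
reversed product of $\partial$'s. Thus
$u'_{N-k}(E,E_j)X=u_{N-k}(\partial_i,\partial_j)X$.
It is therefore enough to prove the operator identity
\begin{equation}\label{eq:Sigma}
 \TT^{-1}B\,\TT=\Sigma(B):=\sum_{k=0}^Nv_i^{\binom k2}\sfr^ku_{N-k}(\partial_i,B)
 \qquad\text{for }B=\sfl_j\text{ and }B=\sfr_j .
\end{equation}
By~\eqref{eq:TT} and~\eqref{eq:lr}, the left-hand sides are
\begin{equation}\label{eq:targets}
 \TT^{-1}\sfl_j\TT=\zeta^{-N}u_N(\sfl,\sfl_j),\qquad
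 \TT^{-1}\sfr_j\TT=(v_i\zeta)^{-N}u'_N(\sfr,\sfr_j).
\end{equation}

Write $[z^N]$ for the coefficient of $z^N$. Since
$\binom k2-\binom{N-k}2=k(N-1)-\binom N2$, we have
\[
 v_i^{\binom N2}\zeta^N\Sigma(B)
 =[z^N]\,(1-v_i^{N-1}\zeta z\sfr)^{-1}\,\mathcal U(z;\sfl-\sfr,B).
\]
The relation $\sfl\sfr=v_i^2\sfr\sfl$ and~\eqref{eq:exp2} give
$\qe(z(\sfl-\sfr))=\qe(z\sfl)\qe(-z\sfr)$. Using~\eqref{eq:exp1}, we obtain
\begin{equation}\label{eq:Sigma2}
 v_i^{\binom N2}\zeta^N\Sigma(B)
 =[z^N]\,\qe(-v_i^{N-2}z\sfr)^{-1}\,\mathcal U(z;\sfl,B)\,\qe(-z\sfr).
\end{equation}

Let $B=\sfl_j$. We have
$u_k(\sfl,\sfl_j)\sfr=v_i^{2k-N}\sfr\,u_k(\sfl,\sfl_j)$, so the series
in~\eqref{eq:Sigma2} equals
\[
 \sum_{k\geq0}v_i^{\binom k2}z^k\,
 \qe(-v_i^{N-2}z\sfr)^{-1}\qe(-v_i^{2k-N}z\sfr)\,u_k(\sfl,\sfl_j).
\]
For $k<N$, the quotient of exponentials is a polynomial in $z$ of degree
$N-1-k$ by~\eqref{eq:exp1}. Only $k=N$ contributes to $z^N$, and we get
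$\Sigma(\sfl_j)=\zeta^{-N}u_N(\sfl,\sfl_j)$.

Let $B=\sfr_j$. From $\sfl\sfr_j=v_i^{-N}\sfr_j\sfl$ we get
$\mathcal U(z;\sfl,\sfr_j)=\sfr_j$. The right-hand side of~\eqref{eq:Sigma2} is
then
\[
 \sum_{a+s=N}(-1)^sv_i^{(N-2)a-\binom a2+\binom s2}\,\sfr^{(a)}\sfr_j\sfr^{(s)}
 =v_i^{\binom N2-N}u'_N(\sfr,\sfr_j).
\]
Both results agree with~\eqref{eq:targets}, which proves~\eqref{eq:Sigma}.
\end{proof}

\subsection{The bar involution}

For $M=V(\bla)$, let $\Psi$ be the involution
$x\otimes y\mapsto\psi(x)\otimes\overline y$ of $M\otimes\hA$.

\begin{proposition}\label{prop:bar}
If $X$ is equivariant and fixed by $\Psi$, then $\cT_iX$ is fixed by $\Psi$.
\end{proposition}

\begin{proof}
Put $\overline T=\psi T\psi$. It is given by~\eqref{eq:T-string} with $v_i$
inverted. By~\eqref{eq:exp1} and~\eqref{eq:lr},
\[
 \Psi\cT_iX=\qe(-E\sfL)^{-1}(\overline T\otimes\TT)X .
\]
Since $\sfL\sfR=v_i^2\sfR\sfL$, equation~\eqref{eq:exp2} reduces the claim to
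$\qe(E(\sfR-\sfL))\sfS X=(\overline T\otimes\TT)X$.
By~\eqref{eq:partial} and equivariance,
$(\sfR-\sfL)^a\sfS X=(-\zeta)^a\sfS E^aX$. Hence it suffices to show that
\begin{equation}\label{eq:rank-one}
 \sum_{a\geq0}v_i^{\binom a2}(-\zeta)^aE^{(a)}TE^a=\overline T\qquad\text{on }M .
\end{equation}
Apply the left-hand side to a vector $F^{(k)}x$ as in~\eqref{eq:T-string}.
The result is $F^{(h)}x$ multiplied by
\begin{multline*}
 \sum_{a=0}^k(-1)^{k-a}v_i^{\binom a2+(k-a)(h+a+1)}\qbinom ka_i
 \prod_{s=1}^a(v_i^{h+s}-v_i^{-h-s})\\
 =(-1)^kv_i^{k(h+1)}\sum_{a=0}^kv_i^{a(k-a)}\qbinom ka_i
 \prod_{s=0}^{a-1}(z-v_i^{2s}),\qquad z=v_i^{-2(h+1)}.
\end{multline*}
The last sum is the Newton expansion of $z^k$ at the points
$1,v_i^2,v_i^4,\ldots$. The scalar is therefore $(-1)^kv_i^{-k(h+1)}$, which
proves~\eqref{eq:rank-one}.
\end{proof}

\subsection{Products}

For $x\otimes a\in M\otimes\hA$ and $y\otimes b\in M'\otimes\hA$ with homogeneous
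factors, put
\begin{equation}\label{eq:box}
 (x\otimes a)\boxtimes(y\otimes b)
 =v^{(\wt a,\wt y)+\frac12(\wt a,\wt b)}\,x\otimes y\otimes ab .
\end{equation}
The bilinear extension of this product is associative. It is also compatible
with module homomorphisms in each argument.

\begin{proposition}\label{prop:product}
If $X\in M\otimes\hA_{\geq0}$ is arbitrary and $Y\in M'\otimes\hA_{\geq0}$ is
equivariant, then $\cT_i(X\boxtimes Y)=\cT_iX\boxtimes\cT_iY$.
\end{proposition}

\begin{proof}
Write $\sfm(X\otimes Y)=X\boxtimes Y$, and let $\mathsf K$ act on $\hA$ by
$v^{(\alpha_i,\wt)}$. Let $z=E\mathsf K$ and $A=E\sfR$ act on the first argument
$M\otimes\hA$. All other symbols to the right of $\sfm$ act on the second
argument $M'\otimes\hA$. Comparing exponents in~\eqref{eq:box}, we find
\[
 \Delta(E)\sfR\,\sfm=\sfm\,(E\sfR+zK^{-1}\sfR),\qquad
 (E\otimes F)\,\sfm=\sfm\,zF,\qquad
 \sfm A=\sfm\,zK^{-1}\sfL .
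\]
Put $\Theta=\sfS X\otimes\sfS Y$. The exponent in~\eqref{eq:box} is invariant
under $s_i$. Hence \eqref{eq:T-tensor}, the first two identities,
and~\eqref{eq:exp2} give
\[
 \cT_i(X\boxtimes Y)=\sfm\,\qe(E\sfR)\,\qe(zK^{-1}\sfR)\,\qe(-\zeta zF)\,\Theta .
\]
Since $zA=v_i^{-2}Az$, the third identity gives
$\sfm A^a=v_i^{-a(a-1)}\sfm(zK^{-1}\sfL)^a$. Thus
$\sfm\,\qe(A)=\sfm\,\qe(-zK^{-1}\sfL)^{-1}$. The operator $K^{-1}\sfL$ commutes
with $E\sfR$, so
\[
 \cT_iX\boxtimes\cT_iY=\sfm\,\qe(E\sfR)\,\qe(-zK^{-1}\sfL)^{-1}\,\Theta .
\]
It remains to see that $\Theta$ is fixed by
\[
 \qe(-zK^{-1}\sfL)\,\qe(zK^{-1}\sfR)\,\qe(-\zeta zF)
 =\qe\bigl(z(K^{-1}(\sfR-\sfL)-\zeta F)\bigr),
\]
where we used~\eqref{eq:exp2} twice. This holds because
$(\sfR-\sfL)\sfS Y=-\zeta\,\sfS EY=\zeta KF\,\sfS Y$
by~\eqref{eq:partial}, the equivariance of $Y$, and~\eqref{eq:T-conj}.
\end{proof}

\section{The main homomorphism and canonical bases}\label{sec:main}

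We first assemble the operators $\cT_i$ into a single tensor, which defines
$\Phi$. We then prove that $\Phi$ is multiplicative and compute it on the dual
canonical basis.

\subsection{The homomorphism}

Fix blocks $\bi_1,\ldots,\bi_n$ and write $\ba=(\ba_1,\ldots,\ba_n)$
accordingly. Define
\begin{align*}
 \Xi_{\bla}&=\cT_{\bi_1}\bigl(\eta_{\lambda_1}\otimes
 \cT_{\bi_2}(\eta_{\lambda_2}\otimes\cdots\otimes
 \cT_{\bi_n}(\eta_{\lambda_n}\otimes1)\cdots)\bigr)\in V(\bla)\otimes\hA_{\geq0},\\
 \xi_{\ba}&=\tau_{\bi_1}^{\ba_1}\bigl(\eta_{\lambda_1}\otimes
 \tau_{\bi_2}^{\ba_2}(\eta_{\lambda_2}\otimes\cdots\otimes
 \tau_{\bi_n}^{\ba_n}\eta_{\lambda_n}\cdots)\bigr)\in V(\bla).
\end{align*}
By~\eqref{eq:cT-word}, $\Xi_{\bla}$ is the finite sum
$\sum_{\ba}\xi_{\ba}\otimes\sfP_{\bi}(\ba)$. For $f\in V(\bla)^*$, put
\begin{equation}\label{eq:Phi}
 \Phi(f)=(f\otimes1)\Xi_{\bla}=\sum_{\ba}f(\xi_{\ba})\,\sfP_{\bi}(\ba).
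\end{equation}
The tensor $\Xi_{\bla}$ has total weight $\sum_kw_{\leq k}\lambda_k$. Hence,
for homogeneous $f$, the element $\Phi(f)$ has weight
$\nu(f):=\sum_{k=0}^n\nu_k(f)$.

The map $y\mapsto\eta_\lambda\otimes y$ commutes with every $E_j$ and with
$\psi$. Propositions~\ref{prop:equivariant} and~\ref{prop:bar} therefore show
that $\Xi_{\bla}$, and every intermediate tensor in its definition, is
equivariant and fixed by $\Psi$. In particular,
\begin{equation}\label{eq:Phi-properties}
 \Phi(f\circ E_j)=\partial_j\Phi(f),\qquad
 \overline{\Phi(G^*(b))}=\Phi(G^*(b)).
\end{equation}

\begin{proposition}\label{prop:hom}
For $f,g\in\cR_n$, we have $\Phi(f\star g)=\Phi(f)\Phi(g)$.
\end{proposition}

\begin{proof}
Put $\cT_{\leq k}=\cT_{\bi_1}\cdots\cT_{\bi_k}$ and
$X_k^\lambda=\cT_{\leq k}(\eta_\lambda\otimes1)$.
Note that $\eta_\lambda\otimes Y=(\eta_\lambda\otimes1)\boxtimes Y$.
Repeated use of Propositions~\ref{prop:equivariant} and~\ref{prop:product} gives
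\[
 \Xi_{\bla}=X_1^{\lambda_1}\boxtimes\cdots\boxtimes X_n^{\lambda_n}.
\]
They also show that the embedding $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$
sends $X_k^{\lambda+\mu}$ to $X_k^\lambda\boxtimes X_k^\mu$.

Let $k<l$. The tensor $Y=\cT_{\bi_{k+1}}\cdots\cT_{\bi_l}(\eta_\lambda\otimes1)$
is equivariant of total weight $\omega=w_{k+1}\cdots w_l\lambda$.
By~\eqref{eq:braiding} and~\eqref{eq:box},
\[
 c\bigl((\eta_\mu\otimes1)\boxtimes Y\bigr)
 =v^{-(\mu,\omega)}\,Y\boxtimes(\eta_\mu\otimes1).
\]
Applying $\cT_{\leq k}$, which commutes with $c$, we obtain
\[
 c(X_k^\mu\boxtimes X_l^\lambda)
 =v^{-(w_{\leq k}\mu,\,w_{\leq l}\lambda)}\,X_l^\lambda\boxtimes X_k^\mu .
\]
Now let $f,g$ have degrees $(\bla,\gamma)$ and $(\bmu,\delta)$, and write
$\nu_k=\nu_k(f)$, $\nu'_k=\nu_k(g)$. We have shown that
\[
 \iota(\Xi_{\bla+\bmu})
 =v^{-\sum_{1\leq k<l}(\nu_l,\nu'_k)}\,\Xi_{\bla}\boxtimes\Xi_{\bmu}.
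\]
Apply $f\otimes g$ and use~\eqref{eq:box}. We get
$\Phi((f\otimes g)\circ\iota)=v^e\Phi(f)\Phi(g)$, where
\begin{align*}
 e&=-\sum_{1\leq k<l}(\nu_l,\nu'_k)-(\nu(f),\nu'_0)+\tfrac12(\nu(f),\nu(g))\\
 &=-\tfrac12\Omega(f,g)-\tfrac12(\gamma,\delta)
 +\tfrac12\sum_{k=1}^n(\lambda_k,\mu_k).
\end{align*}
This cancels the scalars in~\eqref{eq:Omega} and~\eqref{eq:product}.
\end{proof}

\subsection{The images of the dual canonical basis}

\begin{lemma}\label{lem:crystal}
The operator $E_i^{(a)}T_i$ preserves $\mathcal L(\bla)$. Modulo $v$, it sends
$b'\in B(\bla)$ to $\tilde f_i^{\,\varphi_i(b')-a}b'$ if $\varepsilon_i(b')=0$
and $a\leq\varphi_i(b')$, and to zero otherwise.
\end{lemma}

\begin{proof}
For $F_i^{(k)}x$ as in~\eqref{eq:T-string}, we have
\[
 E_i^{(a)}T_iF_i^{(k)}x=(-1)^kv_i^{k(h+1)}\qbinom{k+a}{a}_iF_i^{(h-a)}x
\]
if $a\leq h$, and the left-hand side vanishes if $a>h$.
The lowest power of $v_i$ in the coefficient is $k(h+1-a)$. So the coefficient
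is $1$ for $k=0$ and lies in $v\mathbb Z[v]$ for $k>0$.
A crystal lattice is spanned by the vectors $F_i^{(k)}x$ with $x$ in the lattice
and $E_ix=0$, and each crystal element is represented by such a vector, with
$k=\varepsilon_i$ and $h=\varphi_i$; see~\cite{Kas91}.
Hence the operator preserves the crystal lattice and acts as claimed modulo $v$.
It also preserves the $\mathbb Z[v^{\pm1}]$-form, and the intersection of the
two is $\mathcal L(\bla)$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $\Phi:\cR_n^\Omega\to\hA(\bi)$ is an algebra homomorphism. It sends
$G^*(b)$ to $\sfG_{\bi}(\ba(b))$ if $b$ is admissible, and to zero otherwise.
The map $b\mapsto\ba(b)$ is injective on the admissible elements of $B(\bla)$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:hom}.
By Lemma~\ref{lem:crystal}, $E_i^{(a)}T_i$ sends $b'$ to $b$ modulo $v$ exactly
when $b'=\tilde e_i^{\max}b$ and $a=\varphi_i(b)$.
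By Section~\ref{subsec:canonical}(b), the map $y\mapsto\eta_\lambda\otimes y$
preserves the lattices and induces $b'\mapsto b_\lambda\otimes b'$.
It follows that $\xi_{\ba}\in\mathcal L(\bla)$, and that its class modulo $v$
is zero or a single crystal element. This class is $b$ exactly when $b$ is
admissible and $\ba(b)=\ba$. In particular, $\ba(b)$ determines $b$.

By~\eqref{eq:Phi}, the element $\Phi(G^*(b))$ therefore lies in
$\mathcal L_{\bi}$. It is congruent to $\sfP_{\bi}(\ba(b))$ if $b$ is admissible,
and to zero otherwise. It is bar invariant by~\eqref{eq:Phi-properties}, so the
theorem follows from~\eqref{eq:unique}.
\end{proof}

Equivalently, we have the identity
\[
 \sum_{\ba}\xi_{\ba}\otimes\sfP_{\bi}(\ba)
 =\sum_{b\text{ admissible}}G(b)\otimes\sfG_{\bi}(\ba(b)).
\]
Thus the coefficient of $\sfP_{\bi}(\ba)$ in $\sfG_{\bi}(\ba(b))$ is the
coefficient of $G(b)$ in the explicit vector $\xi_{\ba}$.

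\begin{example}
Let $\g=\mathfrak{sl}_2$, $\bi_1=\bi_2=(1)$ and $\bla=(\varpi_1,\varpi_1)$.
Write $u_\pm$ for the canonical basis of $V(\varpi_1)$ and $f_m=f_{1,m}$. We have
$G(-+)=u_-\otimes u_++v\,u_+\otimes u_-$, and the other three canonical basis
vectors are pure tensors. The nonzero $\xi_{\ba}$ are
\begin{gather*}
 \xi_{00}=G(+-)-vG(-+),\qquad \xi_{10}=-v^2G(++),\\
 \xi_{01}=G(--),\qquad \xi_{11}=G(-+),\qquad \xi_{21}=G(++).
\end{gather*}
So $\Phi$ sends $G^*(+-)$, $G^*(--)$, $G^*(-+)$ and $G^*(++)$ to
\[
 1,\qquad f_1,\qquad vf_1f_0-v,\qquad v^2f_1f_0^2-v^2f_0 .
\]
The relation $f_0f_1=v^2f_1f_0+1-v^2$ confirms that these are bar invariant.
\end{example}

\section{Central quotients}\label{sec:quotients}

In this section, we determine the image and the kernel of $\Phi$. We assume that
the blocks are reduced, and we use the sets $I_k$ and the notation
$\cR,\cJ,\cS$ of Section~\ref{subsec:intro-general}.

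By Theorem~\ref{thm:main}, $\cJ\cap V(\bla)^*$ is the kernel of $\Phi$ on
$V(\bla)^*$. Hence $\cJ$ is a graded ideal for both products, and
\begin{equation}\label{eq:injective}
 \Phi\text{ is injective on each component }\cS_{\bla}
 =V(\bla)^*/(\cJ\cap V(\bla)^*).
\end{equation}
By~\eqref{eq:Phi}, $\cS_{\bla}$ is dual to the span of the $\xi_{\ba}$. This span
is the generalized Demazure module, which is built by tensoring with highest
weight vectors and generating under the $F_i$. Indeed, the span $M'$ obtained at
each stage is stable under all $E_j$ by equivariance. So $T_iM'$ is stable under
$F_i$, and both $\sum_aE_i^aT_iM'$ and $\sum_aF_i^aM'$ equal the
$U_v(\mathfrak{sl}_2)$-module generated by $M'$.

\subsection{Surjectivity}

We say that a property holds for $\bla\gg0$ if it holds whenever the coordinates
$\langle h_i,\lambda_n\rangle$, $i\in I_n$, are large enough, those of
$\lambda_{n-1}$ are large enough in terms of $\lambda_n$, and so on. Finitely
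many such properties, and their translates, can be satisfied simultaneously.

\begin{proposition}\label{prop:onto}
Every element of $\hA(\bi)$ lies in $\Phi(V(\bla)^*)$ for $\bla\gg0$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. It suffices to treat
$\sfP_{\bi}(\ba_1,\ba')=\sfr_{\sfP_{\bi_1}(\ba_1)}\TT_{\bi_1}\sfP_{\bi'}(\ba')$,
where primes refer to the last $n-1$ blocks. Fix $\bla'\gg0$. Then
$\sfP_{\bi'}(\ba')$ is a linear combination of the finitely many nonzero
elements $g_b=\Phi'(G^*(b))$, $b\in B(\bla')$. By~\eqref{eq:cT-word},
\[
 \Xi_{\bla}=\sum_{\ba_1,b}\tau_{\bi_1}^{\ba_1}(\eta_{\lambda_1}\otimes G(b))
 \otimes\sfr_{\sfP_{\bi_1}(\ba_1)}\TT_{\bi_1}(g_b).
\]
As $\bi_1$ is reduced, only finitely many pairs $(\ba_1,b)$ give a second factor
of a prescribed weight. If the corresponding first factors are linearly
independent, then each of these second factors lies in $\Phi(V(\bla)^*)$. So it
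is enough to prove that any finite set of the vectors
$\tau_{\bi_1}^{\ba_1}(\eta_{\lambda_1}\otimes G(b))$ is independent for large
$\lambda_1$.

These vectors lie in the integral form, so we may check independence at $v=1$.
There the operators $\tau_{\bi_1}^{\ba_1}$ become, up to nonzero scalars, the
products of a lift $\dot w_1$ with the PBW monomials of $U(\mathfrak u)$, where
$\mathfrak u=\mathfrak n^-\cap\dot w_1^{-1}\mathfrak n^+\dot w_1$.
By~\eqref{eq:compatible}, no root of $\mathfrak u$ is supported on
$I\setminus I_1$. Hence $U(\mathfrak u)$ acts freely on the generator of the
parabolic Verma module of highest weight $\lambda_1$ for the Levi type
$I\setminus I_1$. In any bounded range of depths below $\lambda_1$, this module
coincides with $V(\lambda_1)$ once $\lambda_1$ is large. So
$x\mapsto x\eta_{\lambda_1}$ is injective on the elements of $U(\mathfrak u)$ of
bounded height.

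Suppose that $\sum_bx_b(\eta_{\lambda_1}\otimes G(b))=0$ with
$x_b\in U(\mathfrak u)$ of bounded height, not all zero. Let $x'_b$ be the
component of $x_b$ in the greatest height that occurs among all the $x_b$.
Projecting the first factor to this depth gives
$\sum_bx'_b\eta_{\lambda_1}\otimes G(b)=0$, a contradiction.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{lem:kernel}
Let $\mathcal B$ be a graded subalgebra of $\cS^\Omega$, and let
$\mathcal Z\subset\mathcal B$ be a set of homogeneous elements with $\Phi(Z)=1$.
Then each $Z\in\mathcal Z$ is central.
Suppose that any finitely many degrees of $\mathcal B$ with the same value of
$\nu$ can be made equal by adding degrees of monomials in $\mathcal Z$. Then the
kernel of $\Phi$ on $\mathcal B$ is generated by the $Z-1$, $Z\in\mathcal Z$.
\end{lemma}

\begin{proof}
For homogeneous $f$, the elements $Z\star f$ and $f\star Z$ have the same degree
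and the same image. They are equal by~\eqref{eq:injective}.
Suppose that $\Phi(\sum_sf_s)=0$ with each $f_s$ homogeneous. Since $\hA$ is
graded by weight, we may assume that all $\nu(f_s)$ are equal. Choose monomials
$Z_s$ in $\mathcal Z$ such that the $Z_s\star f_s$ have the same degree. Then
$\sum_sZ_s\star f_s=0$ by~\eqref{eq:injective}, and so
$\sum_sf_s=\sum_s(1-Z_s)\star f_s$.
\end{proof}

\begin{theorem}\label{thm:quotient}
The elements $Z_{\bla}$ are central in $\cS^\Omega$, and $\Phi$ induces an
isomorphism $\cS^\Omega/\langle Z_{\bla}-1\rangle\cong\hA(\bi)$. It maps the
image of the set $\{G^*(b):b\text{ admissible}\}$ onto the normalized global
basis. If $\g$ is of finite type and each $w_k$ is the longest element
satisfying~\eqref{eq:compatible}, then $\cJ=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:onto}, every
$\sfG_{\bi}(\ba)$ is the image of some $G^*(b)$, and $Z_{\bla}$ exists for
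$\bla\gg0$. Given finitely many degrees $(\bla^s,\gamma^s)$ with the same value
of $\nu$, choose $\bmu$ such that all $Z_{\bmu-\bla^s}$ exist. Adding their
degrees makes the first components equal to $\bmu$. The second components then
agree as well, because $\nu$ is unchanged. Lemma~\ref{lem:kernel} gives the
isomorphism.

Under the last hypothesis, $w_k\lambda_k=w_0\lambda_k$. So the Demazure crystal
of $w_k$ is all of $B(\lambda_k)$, and the operators $\tilde e_i^{\max}$ along
$\bi_k$ take every element of $B(\lambda_k)$ to $b_{\lambda_k}$;
see~\cite{Kas93b}. By~\eqref{eq:tensor-rule}, $\tilde e_i^{\max}$ acts on the
first factor of a tensor product as $\tilde e_i^{\max}$. Hence every $b$ is
admissible.
\end{proof}

The theorem also holds over $\mathbb Z[v^{\pm1/2}]$. Indeed, the span of the
normalized global basis over this ring is a subring~\cite{KKOP1}.
By~\eqref{eq:injective}, so is the span of the admissible $G^*(b)$ in
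$\cS^\Omega$, and the proof of Lemma~\ref{lem:kernel} applies to it unchanged.

Combining Theorem~\ref{thm:quotient} with Section~\ref{subsec:HL}, we obtain the
rest of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:HL}
For every untwisted quantum affine algebra, every $Q$-datum and every word
$\bi$, there is an isomorphism
\[
 \cS^\Omega/\langle Z_{\bla}-1\rangle\cong\bbk\otimes K_t(\cC(\bi))
\]
under which the images of the admissible $G^*(b)$ are exactly the
$(q,t)$-characters of the simple modules. For $\cC_\ell$ in simply-laced type,
one may take $\ell+1$ blocks equal to $\bc$ and $I_k=I$. Then $G^*(b)$ is sent
to $\chi_{q,t}(L(\prod_kY_k^{a_k}))$, where $(a_k)=\ba(b)$.
\end{corollary}

\section{Quantum configuration spaces}\label{sec:conf}

From now on, $\g$ is of finite type. We restrict $\Phi$ to invariants, prove
Theorem~\ref{thm:C}, and deduce its consequences for cluster monomials. We then
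return to the Grassmannian.

The invariant functionals in $\cR_n$ form a subalgebra $\cO_v(\Conf_n)$, since
$\iota$ is a module homomorphism. By~\cite[Section~27.2.5]{Lus}, it is spanned by
the $G^*(b)$ such that $b$ forms a trivial connected component of $B(\bla)$.

\subsection{The central quotient}

Fix a reduced word $\bj$ of $w_0$ and take $n\geq3$ blocks equal to $\bj$. All
crystal elements are then admissible, so $\Phi$ is injective on each $V(\bla)^*$.
We have $\TT_{\bj}(f_{i,m})=f_{i^*,m+1}$, where $\alpha_{i^*}=-w_0\alpha_i$, and
$\hA(\bj^{\,n-2})=\hA[0,n-3]$; see~\cite{OP}. We begin with a single block,
where the statement is the usual description of $B(\mu)$ by Lusztig data.

\begin{lemma}\label{lem:one-block}
For each $\ba\in\mathbb N^{\ell(w_0)}$, there are integers
$m_i(\ba),\varphi_i(\ba)\geq0$ with the following property. The crystal $B(\mu)$
contains an element $b$ with $\ba(b)=\ba$ if and only if
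$\langle h_i,\mu\rangle\geq m_i(\ba)$ for all $i$. In that case,
$\varphi_i(b)=\varphi_i(\ba)$ and $\wt b=w_0\mu-\wt\sfP_{\bj}(\ba)$.
\end{lemma}

\begin{proof}
We have $\xi_{\ba}=E_{\ba}T_{w_0}\eta_\mu$, where the $E_{\ba}$ form a PBW basis
of $U^+$. Identify $\hA(\bj)$ with the graded dual of $U^+$ by making the bases
$\sfP_{\bj}(\ba)$ and $E_{\ba}$ dual. Then $\Phi(V(\mu)^*)$ consists of the
functionals vanishing on the annihilator
$\sum_iU^+E_{i^*}^{\langle h_i,\mu\rangle+1}$ of the lowest weight vector. So
$\sfG_{\bj}(\ba)$ lies in this image exactly when each coordinate of $\mu$
satisfies a lower bound. By Theorem~\ref{thm:main}, this proves the first claim.

By~\cite[Lemma~5.1.1]{Kas93}, $\varphi_i(b)$ is the largest $s$ with
$G^*(b)\circ E_i^s\neq0$. By~\eqref{eq:Phi-properties} and injectivity, this is
the largest $s$ with $\partial_i^s\sfG_{\bj}(\ba)\neq0$, which does not depend on
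$\mu$. The weight of $b$ is that of $\xi_{\ba}$.
\end{proof}

\begin{theorem}\label{thm:conf}
The map $\Phi_0=\TT_{\bj}^{-2}\Phi$ restricts to a surjective homomorphism
$\cO_v(\Conf_n)^\Omega\to\hA[0,n-3]$. The $Z_{k,i}$ are central and algebraically
independent, and the reduced dual canonical basis elements form a basis of
$\cO_v(\Conf_n)^\Omega$ over $\bbk[Z_{k,i}]$. They are mapped bijectively to the
normalized global basis, and the kernel is generated by the $Z_{k,i}-1$.
\end{theorem}

\begin{proof}
Let $b\in B(\bla)$ and $\ba(b)=(\ba_1,\ldots,\ba_n)$. Let
$b_k\in B(\lambda_k)\otimes\cdots\otimes B(\lambda_n)$ be the current element at
the start of the $k$th block. This block takes $b_k$ to the highest weight
element $b_{\lambda_k}\otimes b_{k+1}$ of its component. Denote the weight of
that element by $\mu_k$. With $\mu_{n+1}=0$ and $\ba_{n+1}=0$,
Lemma~\ref{lem:one-block} gives
\begin{equation}\label{eq:lambda-mu}
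 \lambda_k=\mu_k-\wt b_{k+1}=\mu_k-w_0\mu_{k+1}+\wt\sfP_{\bj}(\ba_{k+1}).
\end{equation}
By~\eqref{eq:tensor-rule}, $b_{\lambda_k}\otimes b_{k+1}$ is a highest weight
element if and only if $\langle h_i,\lambda_k\rangle\geq\varepsilon_i(b_{k+1})$
for all $i$. This is equivalent to
$\langle h_i,\mu_k\rangle\geq\varphi_i(b_{k+1})$, and it forces $\lambda_k$ to be
dominant. Constructing $b_n,\ldots,b_1$ in turn, we see that
$\bigsqcup_{\bla}B(\bla)$ is in bijection with the families $(\ba_k,\mu_k)$ such
that
\begin{equation}\label{eq:bounds}
 \langle h_i,\mu_k\rangle\geq\max\{m_i(\ba_k),\varphi_i(\ba_{k+1})\}
 \qquad(1\leq k\leq n,\ i\in I).
\end{equation}

The element $b$ is a trivial component exactly when $\mu_1=0$. For $\mu_1=0$, the
inequalities with $k=1$ say that $\ba_1=0$ and that $b_2$ is a lowest weight
element, that is, $\ba_2=0$. So the dual canonical basis of $\cO_v(\Conf_n)$ is
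indexed by arbitrary $\ba_3,\ldots,\ba_n$, together with $\mu_2,\ldots,\mu_n$
satisfying~\eqref{eq:bounds}. By Theorem~\ref{thm:main},
\[
 \Phi_0(G^*(b))=\sfG_{\bj^{n-2}}(\ba_3,\ldots,\ba_n).
\]

By~\eqref{eq:lambda-mu}, $Z_{k,i}$ corresponds to $\ba=0$, $\mu_k=\varpi_i$, and
$\mu_l=0$ for $l\neq k$. Thus $\Phi_0(Z_{k,i})=1$, and $Z_{k,i}$ is central by
Lemma~\ref{lem:kernel}. The product $Z_{k,i}\star G^*(b)$ has the same degree and
the same image as the basis element obtained by adding $\varpi_i$ to $\mu_k$. By
injectivity, the two are equal. Hence the reduced elements are those for which
equality holds in~\eqref{eq:bounds} for all $k\geq2$ and all $i$. There is exactly
one for each $(\ba_3,\ldots,\ba_n)$, and every basis element is uniquely the
product of a reduced element and a monomial in the $Z_{k,i}$. All the assertions
follow.
\end{proof}

For every Coxeter word $\bc$, the words $\bc^h$ and $\bj^2$ define the same
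braid. Together with Section~\ref{subsec:HL}, this gives the last assertion of
Theorem~\ref{thm:C}.

\subsection{Quantum cluster monomials}

The algebra $\hA[0,n-3]$ is a quantum cluster algebra whose seeds and exchange
relations are homogeneous for the weight~\cite{Qin,Bi}. In simply-laced types,
its cluster monomials belong to the normalized global
basis~\cite[Theorem~9.7]{KKOP3}, and this basis has nonnegative structure
constants~\cite{VV}.

\begin{corollary}\label{cor:cluster}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] The untwisted algebra $\cO_v(\Conf_n)[Z_{k,i}^{-1}]$ is a quantum
cluster algebra.
\item[(ii)] Let $\g$ be simply-laced. For a cluster $\{x_s\}$ of $\hA[0,n-3]$,
let $\tilde x_s$ be the reduced basis element with $\Phi_0(\tilde x_s)=x_s$. Then
every monomial in the $\tilde x_s$ and the $Z_{k,i}$ is a power of $v^{1/2D}$
times an element of Lusztig's dual canonical basis. The structure constants of
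this basis of $\cO_v(\Conf_n)$ lie in $\mathbb N[v^{\pm1/2D}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The last $n-1$ components of the degrees of the $Z_{k,i}$ form a basis of
$P^{n-1}$. By Theorem~\ref{thm:conf}, the map
$f\mapsto\Phi_0(f)\otimes e^{(\lambda_2,\ldots,\lambda_n)}$ for $f\in V(\bla)^*$
therefore extends to an isomorphism
\[
 \cO_v(\Conf_n)^\Omega[Z_{k,i}^{-1}]\cong\hA[0,n-3]\otimes\bbk[P^{n-1}].
\]
An element $x\otimes1$ has degree $(\lambda_1,0,\ldots,0)$, where $\lambda_1$ is
linear in $\wt x$, and $\Omega$ vanishes on pairs of such degrees. So the
untwisted localization is a skew Laurent extension of $\hA[0,n-3]$. Each
$Z_{k,i}$ commutes with $x$ up to a power of $v$ that is linear in $\wt x$.
Adjoin the $Z_{k,i}$ to a seed as invertible frozen variables, with zero rows in
the exchange matrix. Since the exchange relations are homogeneous, the enlarged
pair of matrices is compatible and the mutations are unchanged. This proves~(i).

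A $\star$-monomial as in~(ii) is homogeneous, and its image is a power of
$v^{1/2}$ times a global basis element. In that degree, $\Phi_0$ maps the dual
canonical basis injectively into the global basis. Hence the monomial is the same
power of $v^{1/2}$ times a dual canonical basis element. The same comparison
applies to the structure constants, and untwisting only multiplies by powers of
$v^{1/2D}$.
\end{proof}

\subsection{The Grassmannian}

We finally explain how \eqref{eq:Li} follows from Theorem~\ref{thm:main}. Let
$\g=\mathfrak{sl}_m$ and $n=m+\ell+1$. Take $I_k=\{1\}$ and all blocks equal to
$\bc=(m-1,\ldots,1)$. Then $\cJ=0$ by Theorem~\ref{thm:quotient}.

Write $\lambda_k=x_k\varpi_1$, and call $x\in\mathbb N^n$ the content. As a space,
$\cR$ is the algebra of quantum $m\times n$ matrices, and its invariants form
$A_v$; see~\cite[Theorem~15]{Bru} and~\cite[Section~7.3]{Li}. We have
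$w_{\leq k}\varpi_1=\epsilon_{1-k}$, with indices modulo $m$ and
$(\epsilon_a,\epsilon_b)=\delta_{ab}-1/m$. The braiding $c$ on two copies of
$V(\varpi_1)$ is $v^{1/m}$ times the one defining the matrix product, which we
denote by $\bullet$. For invariants $f,g$ of contents $x,y$,
equations~\eqref{eq:Omega} and~\eqref{eq:product} therefore give
\[
 f\star g=v^{\frac12\Omega_0(x,y)+\frac12(|x||y|/m-x\cdot y)}f\bullet g,\qquad
 \Omega_0(x,y)=\sum_{k<l,\ m\mid l-k}(x_ly_k-x_ky_l).
\]
Here $\Omega_0$ is Li's form. The other term is removed by the rescaling
$f\mapsto v^{-(|x|^2/m-x\cdot x)/4}f$, which is the normalization of the dual
canonical basis in~\cite[Section~3.1]{Li}.

The Pl\"ucker coordinate $P_J$ is $G^*(1\otimes\cdots\otimes m)$, with the letters
placed in the positions $k\in J$. Throughout the crystal procedure, the current
element is an increasing word, that is, a subset of $[1,m]$. One block removes
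its largest element $d$, adds $1$ to the others, and inserts $1$. It records $1$
at the letter $d$ if $d<m$, and zero everywhere else. At the end of the $k$th
block, the element $1$ is deleted exactly when $k\in J$. We draw three
conclusions.
\begin{itemize}
\item For every $J$, the first $m$ blocks record only zeros.
\item For $J=[a,a+m-1]$, all blocks record only zeros.
\item For $J=[b,b+m]\setminus\{b+m-i\}$, $1\leq i<m$, the only nonzero record is
a $1$ at the letter $i$ of the block $m+b$.
\end{itemize}
Thus $\TT_{\bc}^{-m}\Phi$ maps all Pl\"ucker coordinates into
$\hA(\bc^{\ell+1})$. It sends the consecutive ones to $1$, and those of the third
kind to the generators $p_k$. Since the Pl\"ucker coordinates generate $A_v$, its
image on the invariants is $\hA(\bc^{\ell+1})=\bbk\otimes K_t(\cC_\ell)$.

If two contents have the same value of $\nu$, then their difference has equal
sums over all residue classes modulo $m$. Such a vector is an integer combination
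of the contents of the intervals $[a,a+m-1]$. By Lemma~\ref{lem:kernel}, the
kernel is generated by the $P_{[a,a+m-1]}-1$. This is~\eqref{eq:Li}, and the
correspondence of bases is given by Theorem~\ref{thm:main}.

\end{document}
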